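\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\G}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cutoff for Gibbs sampling of almost exchangeable data]{Cutoff and a sharp phase transition for Gibbs sampling of almost exchangeable data}
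\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random-scan Gibbs sampler for de Finetti's prior on $[0,1]^d$, with density proportional to $\exp(-A^2\sum_{i<j}c_{ij}(x_i-x_j)^2)$, when $d\to\infty$ and $A$ varies with $d$. We find a phase transition at $A^2=4\tcov$, where $\tcov$ is the cover time of the network $(c_{ij})$. On a class of transitive networks that contains complete graphs, hypercubes, transitive expanders and tori of dimension at least three, the sampler has worst-case total variation cutoff below this threshold, and has none above it. The main step shows that Peres' product condition characterizes cutoff on a much larger class of networks, with no assumption of symmetry or bounded degree. We also bound the mixing window for posteriors with log-concave likelihoods, and determine the mixing time up to universal constants on every network once $A^2$ exceeds a constant multiple of $\tcov$.
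\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The question of how long to run a Gibbs sampler has a sharp answer when the chain exhibits \emph{cutoff}, that is, when its distance to equilibrium drops from near one to near zero in a window much shorter than the mixing time \cite{Di}. For a reversible chain, cutoff requires the mixing time to be much larger than the relaxation time. Peres suggested that this \emph{product condition} is also sufficient in natural classes of chains, although it is not in general \cite[Chapter 18]{LP}.

We take up this question for de Finetti's prior for $d$ almost exchangeable binomial experiments \cite{dF,BDH},
\begin{equation}\label{prior}
\pi_{A,C}(dx)\propto\exp\Big\{-A^2\sum_{i<j}c_{ij}(x_i-x_j)^2\Big\}dx,\qquad x\in[0,1]^d .
\end{equation}
This is also the Gaussian free field on the network $C=(c_{ij})$, confined between two hard walls \cite{BEF}. Gerencs\'er \cite{Ge} proved that for $d=2$ the sampler needs order $A^2$ steps. Gerencs\'er and Ottolini \cite{GO} obtained the same order, in a Wasserstein distance, for any fixed network as $A\to\infty$. In that regime the barycenter diffuses over the unit interval, and convergence is gradual. They asked about total variation, about the true dependence on $C$, and about posteriors. Their last question was whether a phase transition appears as $d$ grows, which they left open even for the complete graph.

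We show that it does, and that it is located by the cover time of the network. When $A^2>4\tcov$, the free field fits between the walls and the barycenter has room to diffuse. When $A^2<4\tcov$, the walls pin the barycenter at $\frac12$ and mixing is faster. On a large class of transitive networks we prove that cutoff holds throughout the second phase and fails throughout the first.

\subsection{A brief overview of cutoff for Gibbs samplers}
For the Ising model, cutoff holds on all bounded-degree graphs at high enough temperature \cite{LS}. Results for continuous fields have relied on special structure. Caputo, Labb\'e and Lacoin \cite{CLL} treat one-dimensional interfaces. Ganguly and Gheissari \cite{GG} treat the planar free field without walls, whose dynamics is linear; see also \cite{Br}. For general log-concave targets there are good upper bounds on the mixing time \cite{ALZ,KV}, but they say nothing about the window.

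The closest work to ours concerns other algorithms. Salez \cite{Sa} proved that the product condition implies cutoff for log-concave Langevin diffusions. Pedrotti and Salez \cite{PS} gave a transport proof, which also covers the proximal sampler, and we borrow its outline. If the law at time $t$ is concentrated and overlaps the target, then it is close to the target in Wasserstein distance. A little more time turns this into closeness in total variation.

The difficulty here is the concentration. In \cite{PS} it holds because the process is built from contractions and Gaussian convolutions. The law of a random-scan sampler is a mixture over all orders of updates, and the randomness of the order contributes jumps which, a priori, can be as large as the cube. We control these jumps by an energy estimate along a backward random walk (Lemma \ref{energy}). The estimate holds from every starting point and loses only a constant factor, which is what the product condition requires.

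\subsection{Structure}
Section \ref{sec:results} describes the model and states the results. Section \ref{sec:tools} develops the tools: single-site estimates, the backward walk, a Harnack inequality and a formula for the relaxation time. Section \ref{sec:conc} proves concentration along the dynamics, and Section \ref{sec:bary} analyzes the barycenter. The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:open} lists what remains open.

\section{Model and results}\label{sec:results}

The letter $K$ denotes a constant that may change from line to line. It is universal unless subscripts or the context show a dependence, and the same applies to $\lesssim$ and $\asymp$. Asymptotic statements refer to sequences of models with $d\to\infty$.

\subsection{The role of the network}
Let $C$ be a symmetric matrix of size $d\ge2$, with zero diagonal and non-negative entries summing to one. We assume that its graph is connected. Put
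\[
c_i=\sum_jc_{ij},\qquad q_{ij}=\frac{c_{ij}}{c_i},\qquad \beta=\min_ic_i,\qquad \Lambda=\frac{\max_ic_i}{\min_ic_i},
\]
and write $\hat x=qx$ and $\bar x=\sum_ic_ix_i$. Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_d$ be the eigenvalues of the Laplacian $I-q$, and set
\[
\G(\lambda)=\sum_{k\ge2}\frac1{\lambda_k+\lambda},\qquad\lambda\ge0.
\]
We denote by $\thit$ and $\tcov$ the maximal expected hitting and cover times of the walk with transition matrix $q$.

The free field $\eta$ is the Gaussian vector on the hyperplane $\{\bar\eta=0\}$ with density proportional to $\exp(-\frac12\sum_{i<j}c_{ij}(\eta_i-\eta_j)^2)$. With our normalization, $\Var(\eta_i-\eta_j)$ is the commute time between $i$ and $j$. Define
\[
A_c=\sqrt2\,\E\max_i\eta_i .
\]
The theorems of Ding, Lee and Peres \cite{DLP} and of Zhai \cite{Zh} state, respectively, that
\begin{equation}\label{cover}
A_c^2\asymp\tcov\ \text{ on every network},\qquad A_c^2\sim4\tcov\ \text{ if }\thit=o(\tcov).
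\end{equation}
In particular $A_c^2\gtrsim d$.

\subsection{The Gibbs sampler}
To include posteriors, we consider targets
\begin{equation}\label{post}
\pi(dx)\propto\prod_i\ell_i(x_i)\,\pi_{A,C}(dx),
\end{equation}
where each $\ell_i$ is log-concave and positive on $(0,1)$. Binomial data give $\ell_i(y)=y^{r_i}(1-y)^{n_i-r_i}$, and \emph{the prior} is the case $\ell_i\equiv1$. Set
\[
w_i=2A^2c_i,\qquad w=\max_iw_i,\qquad L=\log(d+A^2).
\]
Given the other coordinates, $x_i$ has law $\nu_{i,\hat x_i}$, where $\nu_{i,a}(dy)\propto\ell_i(y)e^{-w_i(y-a)^2/2}dy$ on $[0,1]$. Let $\Pi_i$ be the kernel that resamples $x_i$ from this law. We update each site at rate one, so the semigroup is $P_t=\exp(t\sum_i(\Pi_i-I))$. One unit of time corresponds to $d$ steps of the usual discrete chain, to which the results transfer by Remark \ref{discrete}.

The Dirichlet form is $\cE(f,g)=\sum_i\pi(f\,(I-\Pi_i)g)$, and we abbreviate $\cE(f)=\cE(f,f)$. The relaxation time $\trel$ is the best constant in $\Var_\pi f\le\trel\,\cE(f)$. Let $D_x(t)=\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}$ and $D(t)=\sup_xD_x(t)$. We write $t_x(\eps)$ and $\tmix(\eps)$ for the first times at which these are at most $\eps$, and $\tmix=\tmix(1/4)$.

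\emph{Cutoff} means that $\tmix(\eps)/\tmix(1-\eps)\to1$ for all $\eps\in(0,1)$. The \emph{product condition} is $\trel=o(\tmix)$. By reversibility and interpolation between $L^1$ and $L^\infty$,
\begin{equation}\label{necessary}
2D(t)\ge e^{-t/\trel}.
\end{equation}
Hence $\trel\le2\tmix$, and cutoff implies the product condition.

\subsection{Main results}
A network is \emph{transitive} if the permutations of the sites that preserve $C$ act transitively.

\begin{theorem}\label{thm:transition}
Consider the prior on transitive networks such that
\begin{equation}\label{transient}
\G(\lambda)\sim\G(0)\quad\text{for some sequence }\lambda=d^{-o(1)}.
\end{equation}
Then $\tcov\sim\G(0)\log d$, and for every fixed $\eps>0$:
\begin{itemize}
\item if $A^2\le(4-\eps)\,\tcov$, the Gibbs sampler has cutoff;
\item if $A^2\ge(4+\eps)\,\tcov$, it does not.
\end{itemize}
\end{theorem}

Condition \eqref{transient} holds whenever $\lambda_2=d^{-o(1)}$, by taking $\lambda=\lambda_2/\log d$. This covers transitive expanders, hypercubes and complete graphs. For the last two, the threshold is $A^2=4d\log d$. The condition also holds, with $\lambda=1/\log d$, for tori of a fixed dimension at least three. Their threshold is $4g\,d\log d$, where $g$ is the expected number of visits to the origin of the walk on the infinite lattice.

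The cutoff comes from the following criterion, which needs no symmetry.

\begin{theorem}\label{thm:criterion}
Consider the prior.
\begin{enumerate}
\item Suppose that $\Lambda=O(1)$, and that either $A^2\le d^{5/4}$, or $\tcov\le d^{6/5}$ and $A$ is arbitrary. Then cutoff holds if and only if the product condition holds.
\item If $w=O(1)$, then cutoff holds on every sequence of networks.
\end{enumerate}
\end{theorem}

Part (2) is the thermodynamic limit at a fixed temperature, however low. Part (1) rests on a bound that is valid for all data and all starting points.

\begin{theorem}\label{thm:window}
For every target \eqref{post}, every $x\in[0,1]^d$ and every $\eps\in(0,\frac14)$,
\[
t_x(\eps)-t_x(1-\eps)\le K_{\eps,\Lambda}\Big(\sqrt{\trel\,t_x(1-\eps)}+\trel+(1+w)L\Big).
\]
Moreover, if $\Lambda=O(1)$, $L=o(\tmix)$ and $wL=O(\tmix)$, then cutoff holds if and only if the product condition holds.
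\end{theorem}

Finally, $A_c$ marks the boundary of the diffusive regime on general networks.

\begin{theorem}\label{thm:diffusive}
Consider the prior.
\begin{enumerate}
\item On every network, and for every $A>A_c$,
\[
\tfrac16(A-A_c)^2\le\trel\le2\tmix\le KA^2 .
\]
\item If $\thit=o(\tcov)$ and $A/A_c\to\alpha\in(0,1]$, then $\tmix=o(A^2)$.
\end{enumerate}
\end{theorem}

Thus for $A\ge2A_c$ the discrete chain mixes in total variation in order $dA^2$ steps, with constants that do not depend on the network. On the cycle, where the bounds of \cite{GO} differ by a factor $d^3$, this applies as soon as $A\ge Kd$.

\section{Technical components}\label{sec:tools}

We use the dual norms
\[
\|v\|^2=\sum_iw_iv_i^2,\qquad\|\nabla g\|_*^2=\sum_i\frac{(\partial_ig)^2}{w_i}.
\]
We also use the Brascamp--Lieb inequality \cite{BL}: a Gaussian law with covariance $\Gamma$, reweighted by a log-concave function, satisfies $\Var f\le\E\langle\Gamma\nabla f,\nabla f\rangle$. Finally, if $\|\mu-\mu'\|_{\mathrm{TV}}\le1-\eps$, then
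\begin{equation}\label{overlap}
|\mu(g)-\mu'(g)|\le\eps^{-1/2}\big(\sqrt{\Var_\mu g}+\sqrt{\Var_{\mu'}g}\big).
\end{equation}
Indeed, the normalized measure $\mu\wedge\mu'$ has density at most $1/\eps$ with respect to both laws, and we can compare each mean with its mean.

\subsection{Truncated normal distributions}
Fix $v>0$ and a log-concave function $\ell$ that is positive on $(0,1)$ and vanishes outside $[0,1]$. Put $\varphi(z)=e^{-vz^2/2}$ and, for $a\in\mathbb R$, let $\nu_a(dy)\propto\ell(y)\varphi(y-a)dy$. Let $m(a)$ be the mean of $\nu_a$, let $T(a,\cdot)$ be its quantile function, and let $\theta=\partial_aT$.

\begin{lemma}\label{single}
The following statements hold.
\begin{enumerate}
\item $0\le\theta\le1$.
\item $v\Cov_{\nu_a}(y,g(y))=\int_0^1g'(T(a,u))\,\theta(a,u)\,du$ for $g\in C^1$. In particular, $m'(a)=v\Var_{\nu_a}(y)\in[0,1]$.
\item $\int(d\nu_{a'}/d\nu_a)^2d\nu_a\le e^{v(a'-a)^2}$.
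\item If $\ell\equiv1$ on $[0,1]$, then
\begin{equation}\label{theta}
1-\theta(a,u)=\frac{(1-u)\varphi(a)+u\varphi(1-a)}{\varphi(T(a,u)-a)}.
\end{equation}
In this case, $1-\theta\ge e^{-v/2}$ and $|\partial_a\log(1-\theta)|\le2v$ for $a\in[0,1]$.
\item For every $\ell$ and $a$, we have $v\Var_{\nu_a}(y)\le1-\frac12e^{-v/8}$.
\end{enumerate}
\end{lemma}

For $\ell\equiv1$, part (1) and formula \eqref{theta} are from \cite{GO}.

\begin{proof}
Let $h>0$. The ratio $d\nu_{a+h}/d\nu_a$ is increasing, so $T(a+h,u)\ge T(a,u)$. The translate of $\nu_{a+h}$ by $-h$ has likelihood ratio proportional to $\ell(y+h)/\ell(y)$ with respect to $\nu_a$. This is non-increasing, so $T(a+h,u)-h\le T(a,u)$, and (1) follows.

For (2), differentiate $\nu_a(g)=\int_0^1g(T(a,u))du$ in $a$. For (3), let $\Psi(a)=\log\int\ell(y)\varphi(y)e^{vay}dy$. The integral in (3) equals $\exp(\Psi(2a'-a)-2\Psi(a')+\Psi(a))$, and $\Psi''=vm'\le v$.

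Differentiating $\int_0^T\varphi(y-a)dy=u\int_0^1\varphi(y-a)dy$ in $a$ gives \eqref{theta}. The two bounds in (4) follow because $e^{-v/2}\le\varphi\le1$ and $|(\log\varphi)'|\le v$ on $[-1,1]$, while $|\partial_a(T-a)|\le1$.

When $\ell\equiv1$, integrating \eqref{theta} gives
\[
1-m'(a)\ge\frac{\varphi(a)+\varphi(1-a)}{2\max_{y\in[0,1]}\varphi(y-a)}\ge\frac12e^{-v/8},\qquad a\in\mathbb R.
\]
For general $\ell$, let $\nu^0$ be the member of the family with $\ell\equiv1$ that has the same mean as $\nu_a$. The ratio $d\nu_a/d\nu^0$ is log-concave, so the set where it is at least one is an interval, with endpoints $y_1,y_2$ say. Then $\int(y-y_1)(y-y_2)\,d(\nu_a-\nu^0)\le0$. Thus the variance of $\nu_a$ is at most that of $\nu^0$, which proves (5).
\end{proof}

We write $T_i$ and $m_i$ for the objects associated with $\nu_{i,a}$. Applying Brascamp--Lieb in each coordinate gives
\begin{equation}\label{dirichlet}
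\cE(g)\le\pi(\|\nabla g\|_*^2).
\end{equation}

\subsection{The backward walk}
The \emph{scan} $\omega$ is the Poisson set of pairs $(s,i)$ such that site $i$ is updated at time $s$. Sums indexed by $(s,i)$ always run over the scan. At an update we set $X_i(s)=T_i(\hat X_i(s-),U)$, with a fresh uniform variable $U$. We write $P_t^\omega$ for the transition kernel given the scan; it preserves $\pi$. With the same scan and uniforms for all starting points, the map $X(0)\mapsto X(t)$ is increasing and $1$-Lipschitz for the supremum norm.

To an update at $i$, associate the identity matrix with its $i$-th row replaced by that of $q$. Let $M(s,t)$ be the product of these matrices over the updates in $(s,t]$, with later ones on the left. Its $k$-th row is the law, given $\omega$, of the endpoint of a \emph{backward walk}. This walk starts from site $k$ at time $t$ and runs back to time $s$, taking a step of $q$ whenever it meets an update of its current site. For the field without walls, this representation is used in \cite{GG}. Averaged over $\omega$, the walk steps at rate one, so
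\begin{equation}\label{stat}
\sum_iM_{ki}=1,\qquad\E\sum_kw_kM_{ki}=w_i .
\end{equation}
The Jacobian $J(s,t)$ of $X(s)\mapsto X(t)$ is obtained by weighting each step of the walk by the value of $\theta$ at the corresponding update. Hence, for $g\in C^1$,
\begin{equation}\label{grad}
\partial_iP_tg(x)=\E_x\sum_kJ_{ki}(0,t)\,\partial_kg(X(t)),\qquad0\le J\le M .
\end{equation}
If $t\le T$ and $g_s=P_{T-s}g$, the martingale $g_s(X(s))$ gives
\begin{equation}\label{mart}
\Var_x g_t(X(t))=\E_x\sum_{(s,i):\,s\le t}\big(g_s(X(s))-g_s(X(s-))\big)^2 .
\end{equation}

\subsection{A coupling by change of measure}
We now merge two trajectories by removing a small part of their difference at each update. This method for proving Harnack inequalities is due to \cite{ATW}; see \cite{AC} for discrete time.

\begin{lemma}\label{harnack}
Let $u\ge1$. There is an event $\cG_u$, determined by the scan up to time $u$, with $\PP(\cG_u^c)\le Ke^{L-u/20}$, on which the following holds. If $v\in[0,1]^d$, $|x_j-y_j|\le v_j$ for all $j$, and $t\ge u$, then
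\[
\log\int\Big(\frac{dP_t^\omega(y,\cdot)}{dP_t^\omega(x,\cdot)}\Big)^2dP_t^\omega(x,\cdot)\le\cC(v):=\frac{64}{u^2}\sum_{(s,j):\,s\le u/2}w_j\big(M(0,s)v\big)_j^2+e^{-u/10}.
\]
The first term of $\cC(v)$ has expectation at most $32\|v\|^2/u$.
\end{lemma}

\begin{proof}
By data processing we may take $t=u$. We first define an envelope $b(s)$, depending only on the scan. For $s\le u/2$, run the backward walk from $(s,j)$ to time $0$, and let $n$ be its number of steps and $k$ its endpoint. Let $b_j(s)$ be the expectation of $(1-8n/u)_+v_k$ given $\omega$. After time $u/2$, set $b_j$ to zero when $j$ is updated and leave it unchanged otherwise.

At an update $(s,j)$, put $\delta_{s,j}=\hat b_j(s-)-b_j(s)\ge0$. Then
\[
\delta_{s,j}\le\frac8u\big(M(0,s)v\big)_j\quad\text{if }s\le u/2,\qquad\delta_{s,j}\le\hat r_j\quad\text{if }s>u/2.
\]
Here $r_k$ is the probability, given $\omega$, that the walk from $(u/2,k)$ makes fewer than $u/8$ steps. A Poisson tail bound gives $\E r_k\le e^{-u/5}$. Thus $\sum_{(s,j):\,u/2<s\le u}w_j\hat r_j^2$ has expectation at most $A^2ue^{-u/5}$. Let $\cG_u$ be the event that this sum is at most $e^{-u/10}$ and that every site is updated in $(u/2,u]$. Its complement has probability at most $A^2ue^{-u/10}+de^{-u/2}$. On $\cG_u$ we have $b(u)=0$ and $\sum w_j\delta_{s,j}^2\le\cC(v)$.

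Let $X$ be the chain started from $x$. Define $Y$, started from $y$ and using the same uniforms, by $Y_j(s)=T_j(a,U)$, where $a$ is the point closest to $\hat Y_j(s-)$ within distance $b_j(s)$ of $\hat X_j(s-)$. By induction and Lemma \ref{single}(1), we have $|Y_j-X_j|\le b_j$ at all times, and $|a-\hat Y_j(s-)|\le\delta_{s,j}$. In particular $Y(u)=X(u)$.

The values drawn by $Y$ determine the uniforms. So, given its own past, $Y$ draws its next value from $\nu_{j,a}$, whereas the true chain from $y$ would use $\nu_{j,\hat Y_j(s-)}$. Iterating Lemma \ref{single}(3), the likelihood ratio of the true chain with respect to $Y$ has second moment at most $\exp(\sum w_j\delta_{s,j}^2)$. Projecting on the final state gives the inequality. The last statement follows from $(Mv)_j^2\le\sum_kM_{jk}v_k^2$ and \eqref{stat}.
\end{proof}

By Cauchy--Schwarz, in the setting of the lemma we have
\begin{equation}\label{harn}
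P_t^\omega h(y)\le e^{\cC(v)/2}\big(P_t^\omega h^2(x)\big)^{1/2}\qquad\text{for all }h\ge0.
\end{equation}
By Jensen's and Pinsker's inequalities, averaging over the scan also gives
\begin{equation}\label{tv}
\|P_u(x,\cdot)-P_u(y,\cdot)\|_{\mathrm{TV}}\le\frac{4\|x-y\|}{\sqrt u}+Ke^{L-u/20}.
\end{equation}

\begin{lemma}\label{warm}
Suppose that $X\sim\mu$ and $Y\sim\pi$ are coupled with $\PP(\|X-Y\|>R)\le\eps$. If $u\ge K_\eps L$ and $0\le h\le1$, then
\[
\mu(P_uh)\le3\eps+\exp\Big(1+\frac{16R^2}{\eps u}\Big)\|h\|_{L^2(\pi)}.
\]
\end{lemma}

\begin{proof}
Take a scan independent of $(X,Y)$. By Markov's inequality, with probability at least $1-3\eps$ the event $\cG_u$ holds and $\cC(|X-Y|)\le1+32R^2/(\eps u)$. On this event, use \eqref{harn} to bound $P_u^\omega h(X)$ in terms of $P_u^\omega h^2(Y)$. The latter has expectation $\pi(h^2)$.
\end{proof}

When the two points differ at a single site, we need a tail bound for the cost. Let $\one_i$ be the $i$-th basis vector.

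\begin{lemma}\label{tail}
Let $u\ge40L$ and fix $i$. With probability at least $1-Ke^{-L}$, the event $\cG_u$ holds and $\cC(\one_i)\le1+192wL/u$.
\end{lemma}

\begin{proof}
Let $v(s)=M(0,s)\one_i\in[0,1]^d$, and define
\[
N=\sum_jw_jv_j,\qquad Q=\sum_{j<l}w_jq_{jl}(v_j-v_l)^2.
\]
With $\delta_j=\hat v_j-v_j$, an update at $j$ changes $N+Q$ by $w_j(\delta_j-\delta_j^2)$. We have $e^{b(\delta-\delta^2)}\le1+b\delta$ for $0\le b\le\frac12$ and $|\delta|\le1$, and also $\sum_jw_j\delta_j=0$. Hence $\exp((N+Q)/(2w))$ is a supermartingale, with initial value at most $e$. It follows that $\sup_sN(s)\le2wL$, except with probability $e^{1-L}$.

The process $S(t)=\sum_{(s,j):\,s\le t}w_jv_j(s)$ has jumps at most $w$ and compensator $\int_0^tN$. So $\exp\big((S(t)-2\int_0^tN)/w\big)$ is also a supermartingale. Excluding a further event of probability $e^{-L}$, we get $S(u/2)\le2uwL+wL\le3uwL$. Since $v_j^2\le v_j$, the claim follows.
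\end{proof}

\subsection{The relaxation time}
The upper bound in the next lemma is needed only for Theorem \ref{thm:transition}. It uses the Kannan--Lov\'asz--Simonovits inequality, recently proved in \cite[Theorem 1.1]{BKL}: the Poincar\'e constant $C_P$ of a log-concave law is at most a universal constant times the operator norm of its covariance matrix.

\begin{lemma}\label{relax}
Let $X\sim\pi$, and let $\chi$ be the operator norm of the covariance matrix of $\tilde X=(\sqrt{w_i}X_i)_i$. Then $\chi\le\trel\le K(1+\chi)$.
\end{lemma}

\begin{proof}
The lower bound is \eqref{dirichlet} for linear functions. For the upper bound we localize, as in \cite{Kl}. Let $Y=\tilde X+Z$, with $Z$ an independent standard Gaussian vector, so that $C_P(Y)\le1+K\chi$. For bounded $f$, the gradient of $y\mapsto\E[f(X)\mid Y=y]$ is $\Cov(f,\tilde X\mid Y=y)$. Brascamp--Lieb gives $\Cov(\tilde X\mid Y)\preceq I$, so the squared length of this gradient is at most $\Var(f\mid Y=y)$. The law of total variance now yields
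\[
\Var_\pi f\le(2+K\chi)\,\E\Var(f\mid Y).
\]
Given $Y$, the law of $X$ has the form \eqref{post}, with single-site variances at most $1/(2w_i)$. Thus $m_i'\le\frac12$ for this law. For two copies of its Gibbs sampler with the same scan and uniforms, $\E\sum_ic_i|X_i-X_i'|$ therefore decays at rate $\frac12$. Lipschitz functions then converge at this rate. As they are dense in $L^2$, the spectral gap is at least $\frac12$ (an argument of M.-F.~Chen, see \cite[Chapter 13]{LP}). Consequently
\[
\E\Var(f\mid Y)\le2\sum_i\E\Var\big(f\mid Y,(X_j)_{j\ne i}\big)\le2\cE(f).\qedhere
\]
\end{proof}

\section{Concentration along the dynamics}\label{sec:conc}

\subsection{An energy estimate}
Fix a horizon $T$ and a function $g\in C^1$ with $\|\nabla g\|_*\le1$ everywhere. For $s\le T$, define
\[
e_i(s,x)=\E\Big[\sum_kM_{ki}(s,T)\frac{(\partial_kg(X(T)))^2}{w_k}\Bigm|X(s)=x\Big].
\]
By \eqref{stat}, $\sum_ie_i\le1$. These weights describe which sites at time $s$ influence $g(X(T))$. The next lemma says that, under these weights, squared jumps are on average no larger than in equilibrium, up to an error that does not grow with $T$.

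\begin{lemma}\label{energy}
For every target \eqref{post} and every starting point,
\[
\E\sum_{(s,i):\,s\le T}e_i(s,X(s))\big(X_i(s)-X_i(s-)\big)^2\le K\Big(\log\frac2\beta+\frac T{\min_iw_i}\Big).
\]
\end{lemma}

\begin{proof}
Put $\rho_i=1+e_i/c_i$, so that $1\le\rho_i\le2/\beta$ and $\sum_ic_i\rho_i\le2$. Conditioning on the first update after time $s$, and using $c_iq_{il}=c_lq_{li}$, gives
\begin{equation}\label{backward}
\partial_s\rho_i+\sum_{l\ne i}(\Pi_l-I)\rho_i+\sum_lq_{il}(\Pi_l\rho_l-\rho_i)=0.
\end{equation}
In this proof, $x$ stands for $X(s)$ and $x'$ for the result of resampling its $l$-th coordinate. We write $\Pi_l[\,\cdot\,]$ for the average over $x'$, and
\[
r=\rho_i(s,x),\qquad r'=\rho_i(s,x'),\qquad r''=\rho_l(s,x').
\]
For a function $\Phi$ of $(s,i,l,x,x')$, let
\[
\br\Phi=\int_0^T\E\sum_{i,l}c_{il}\,\Pi_l[\Phi]\,ds .
\]
Let $\Psi_i(r,x)$ be bounded functions that are smooth in $r\in[1,2/\beta]$. By \eqref{backward},
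\begin{equation}\label{ito}
\begin{split}
\frac d{ds}\E\sum_ic_i\Psi_i(r,x)
={}&\E\sum_i\sum_{l\ne i}c_i\,\Pi_l\big[\Psi_i(r',x')-\Psi_i(r,x)-\partial_r\Psi_i(r,x)(r'-r)\big]\\
&+\E\sum_{i,l}c_{il}\,\Pi_l\big[\Psi_l(r'',x')-\Psi_i(r,x)-\partial_r\Psi_i(r,x)(r''-r)\big].
\end{split}
\end{equation}
To obtain the second line, we have rewritten the effect of updating site $l$ on $c_l\Psi_l$ using $c_l=\sum_ic_{il}$. We apply \eqref{ito} three times.

\smallskip\noindent\emph{Step 1: the three weights are comparable.}
Take $\Psi_i=r\log r$, and let $B(b|a)=b\log(b/a)-b+a$. The sum $\sum_ic_i\rho_i\log\rho_i$ lies between $0$ and $H:=2\log(2/\beta)$. Since $B\ge0$ and $c_{il}\le c_i$, we get
\begin{equation}\label{entropy}
\br{B(r'|r)+B(r''|r)}\le H .
\end{equation}
Recall that $B(b|a)\ge(\sqrt b-\sqrt a)^2$. If $a$ and $b$ are any two of $r,r',r''$, it follows that $a\le2b+4B(r'|r)+4B(r''|r)$. Hence
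\begin{equation}\label{swap}
\br{a\Phi}\le2\br{b\Phi}+16H\qquad\text{whenever }0\le\Phi\le4.
\end{equation}

\smallskip\noindent\emph{Step 2: a new value is close to its neighbors.}
By Brouwer's theorem there is $z\in[0,1]^d$ with $z_i=m_i(\hat z_i)$ for all $i$. Put $y=x-z$ and $y'=x'-z$, which lie in $[-1,1]^d$. By Lemma \ref{single}(2),
\[
y_l'=\vartheta\hat y_l+\zeta,\qquad\Pi_l[\zeta]=0,\qquad\Pi_l[\zeta^2]\le1/w_l,\qquad|\zeta|\le1,
\]
where $\vartheta\in[0,1]$ depends only on $l$ and $x$. Take $\Psi_i=ry_i^2$. The first line of \eqref{ito} vanishes, and we get $\br{r''(y_i^2-y_l'^2)}\le2$. Now
\[
\sum_iq_{li}(y_i^2-y_l'^2)=\sum_iq_{li}(y_i-y_l')^2+2y_l'(\hat y_l-y_l'),
\]
and
\[
y_l'(\hat y_l-y_l')=\vartheta(1-\vartheta)\hat y_l^2-f,\qquad f:=(2\vartheta-1)\hat y_l\zeta+\zeta^2 .
\]
Since $r''$ does not depend on $i$, it follows that
\[
S:=\br{r''(y_i-y_l')^2}\le2+2\br{r''f}.
\]
Young's inequality gives $r''f\le B(r''|r)+r(e^f-1)$. The weight $r$ does not depend on $x'$, and $\Pi_l[e^f-1]\le K/w_l$ because $\zeta$ is centered and $|f|\le2|\zeta|\le2$. With \eqref{entropy}, we obtain
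\begin{equation}\label{Sbound}
S\le K\big(H+T/\min_iw_i\big).
\end{equation}

\smallskip\noindent\emph{Step 3: an old value is close to its neighbors.}
Take $\Psi_i=rF_i(x)$, where $F_i(x)=\sum_jq_{ij}(y_i-y_j)^2\in[0,4]$. Then \eqref{ito} gives
\[
-8\le\br{r'(y_i-y_l')^2}-\br{r'(y_i-y_l)^2}+\br{r''F_l(x')}-\br{r''F_i(x)}.
\]
The third bracket equals $S$, and the fourth is non-negative. By \eqref{swap}, the first is at most $2S+16H$. This bounds the second bracket, and another use of \eqref{swap} gives $\br{r''(y_i-y_l)^2}\le K(S+H)$.

Since $e_l\le c_l\rho_l$, the expectation in the statement is at most
\[
\br{r''(y_l'-y_l)^2}\le2S+2\br{r''(y_i-y_l)^2}.
\]
We conclude by \eqref{Sbound}.
\end{proof}

\begin{lemma}\label{variance}
For every target \eqref{post}, every $x$, every $t\ge0$ and $u\ge40L$, and every $g\in C^1$ with $\|\nabla g\|_*\le1$,
\[
\Var_x\big(P_ug(X(t))\big)\le K_\Lambda\,e^{192wL/u}\,(t+u+wL).
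\]
\end{lemma}

\begin{proof}
Let $T=t+u$, $g_s=P_{T-s}g$ and $\kappa=e^{1+192wL/u}$. We claim that if $s\le t$, and $y$ and $z$ differ only in coordinate $i$, then
\begin{equation}\label{line}
(\partial_ig_s(y))^2\le2w_i\big(\kappa\,e_i(s,z)+Ke^{-L}\big).
\end{equation}
Write $M$ and $P^\omega$ for the objects associated with the scan in $(s,T]$. By \eqref{grad},
\[
|\partial_ig_s(y)|\le\E\sum_kM_{ki}\,P^\omega|\partial_kg|(y).
\]
On the event of Lemma \ref{tail}, inequality \eqref{harn} bounds $P^\omega|\partial_kg|(y)$ by $(\kappa P^\omega(\partial_kg)^2(z))^{1/2}$. By Cauchy--Schwarz and \eqref{stat}, this event contributes at most $(\kappa w_ie_i(s,z))^{1/2}$. On its complement we use $\sum_kM_{ki}|\partial_kg|\le(\sum_kw_kM_{ki})^{1/2}$, which contributes at most $(Ke^{-L}w_i)^{1/2}$. This proves \eqref{line}.

Apply \eqref{line} with $z=X(s)$ along the segment from $X(s-)$ to $X(s)$. By \eqref{mart}, the variance is at most
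\[
2\kappa w\,\E\sum_{(s,i):\,s\le t}e_i(s,X(s))\big(X_i(s)-X_i(s-)\big)^2+KA^2e^{-L}t .
\]
It remains to use Lemma \ref{energy}, together with $w\le\Lambda\min_iw_i$, $1/\beta\le\Lambda d$ and $A^2\le e^L$.
\end{proof}

\subsection{Bounded interaction}
Lemmas \ref{warm} and \ref{variance} each use a time of order $\log d$. This is too much when $w$ is bounded, because the mixing time then has that order. In this subsection we consider the prior with $w\le w_0$, and constants may depend on $w_0$. We put $\kappa=e^{-w_0/2}$. The Wasserstein distance $W_2$ and the Poincar\'e constant $C_P$ refer to the standard Euclidean norm.

\begin{lemma}\label{bounded}
For all laws $\mu,\mu'$, all $x$ and all $t$,
\[
W_2(\mu P_t,\mu'P_t)\le Ke^{-\kappa t/4}W_2(\mu,\mu'),\qquad C_P(P_t(x,\cdot))\le K,\qquad C_P(\pi)\le K .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{single}(4), at site $l$ we have $\theta\le\theta_l:=1-e^{-w_l/2}\le\min(1-\kappa,w_l/2)$. Let $M'$ be defined like $M$, with each step from $l$ weighted by $\theta_l$, so that $J\le M'$. The weights $v_l=w_l+\kappa$ satisfy
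\[
\sum_lv_l\theta_lq_{li}\le\Big(1-\frac\kappa2\Big)\sum_lw_lq_{li}\le\Big(1-\frac\kappa2\Big)v_i .
\]
As they are bounded above and below, $\E\sum_kM'_{ki}(0,t)\le Ke^{-\kappa t/2}$. The row sums of $M'$ are at most one. So two coupled chains satisfy
\[
\E|X(t)-Y(t)|^2\le\E\sum_{k,i}M'_{ki}(x_i-y_i)^2\le Ke^{-\kappa t/2}|x-y|^2,
\]
which gives the first claim.

The conditional densities lie in $[\kappa,1/\kappa]$. Hence the squared oscillation of a function $h$ in coordinate $i$ is at most $\kappa^{-1}\Pi_i(\partial_ih)^2$. Use this in \eqref{mart} with $T=t$, and then apply Cauchy--Schwarz to \eqref{grad}:
\[
\Var_xg(X(t))\le K\,\E\sum_{(s,i)}\big(\partial_ig_s(X(s))\big)^2\le K\,\E\sum_k\big(\partial_kg(X(t))\big)^2\sum_{(s,i)}M'_{ki}(s,t).
\]
The last sum counts the steps of the backward walk, giving the $n$-th step a weight at most $(1-\kappa)^{n-1}$. It is therefore at most $1/\kappa$. This proves the second claim, and the third follows as $t\to\infty$.
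\end{proof}

We will use two transport inequalities, valid for all laws on $\mathbb R^d$:
\begin{equation}\label{transport}
W_2^2(\mu,\mu')\le2C_P(\mu)\,\chi^2(\mu'|\mu),\qquad W_2^2(\mu,\mu')\le\frac{4(C_P(\mu)+C_P(\mu'))}{1-\|\mu-\mu'\|_{\mathrm{TV}}}.
\end{equation}
The first is from \cite{Liu} and the second from \cite{PS}. We also use the HWI inequality for the log-concave law $\pi$ (see \cite{OV} and \cite[Chapters 20 and 30]{Vi}). For a positive Lipschitz density $f$, it states that
\begin{equation}\label{hwi}
\pi(f\log f)\le2W_2(f\pi,\pi)\,\pi\big(|\nabla\sqrt f|^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{finish}
Fix $K_0,\delta>0$. Suppose that $t\le K_0\log d$, $de^{-t}\le K_0$ and $W_2(P_t(x,\cdot),\pi)\le K_0$. Then $D_x(t+2\delta\log d)\to0$ as $d\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
Let $t_1=t+\delta\log d$. Every site has been updated by time $t_1$, except with probability $K_0d^{-\delta}$. Let $\tilde\E$ denote expectation given that this happens. For $s\ge t_1$, let $f_s$ be the density of $X(s)$ with respect to $\pi$ under this conditioning. It is bounded above and away from zero, and it evolves under the semigroup. By Lemma \ref{bounded} and the first inequality in \eqref{transport},
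\begin{equation}\label{small}
W_2(f_s\pi,\pi)\le Kd^{-\gamma},\qquad\gamma=\kappa\delta/4 .
\end{equation}

We first bound the derivatives of $f_s$ in one coordinate. Fix $i$ and the scan. Consider the joint density of all the values drawn up to time $s$, divided by the density of $\pi$ at the final state. As a function of the last value $y$ drawn at $i$, it has the form $e^{\phi(y)}$, where
\[
\phi(y)=\mathrm{const}+w_i(a-a')y+\sum_n\big(w_{j_n}q_{j_ni}z_ny-\Psi_{j_n}(a_n+q_{j_ni}y)\big).
\]
Here $n$ runs over the later updates, at sites $j_n$ and with values $z_n$. The numbers $a,a',a_n\in[0,1]$ do not depend on $y$, and $\Psi_j(a)=\log\int_0^1e^{w_j(az-z^2/2)}dz$.

We have $|\Psi_j^{(k)}|\le K_kw_j^k$ and $w_jq_{ji}=w_iq_{ij}$. Hence $|\phi^{(k)}|\le K_k(1+N_i)$ for $k\ge1$, where $N_i=\sum_{(s',j):\,s'\le s}q_{ij}$. Integrating over the scan and the intermediate values gives
\[
|\partial_i^kf_s|\le K_kf_s\,\tilde\E\big[(1+N_i)^k\mid X(s)\big].
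\]
By the chain rule and H\"older's inequality, the same bound holds with $\sqrt{f_s}$ in place of $f_s$. Since $N_i$ is an average of Poisson variables of mean $s$, we get
\[
\pi\big((\partial_i^k\sqrt{f_s})^2\big)\le K_k(1+s)^{2k}.
\]

For a smooth function $h$ on $[0,1]$, any constant $h_0$, and $b\ge1$, the standard interpolation inequality reads
\[
\int_0^1(h')^2\le K_k\Big(b^2\int_0^1(h-h_0)^2+b^{2-2k}\int_0^1(h^{(k)})^2\Big).
\]
Apply it to $\sqrt{f_s}$ in each coordinate, recalling that the conditional densities lie in $[\kappa,1/\kappa]$. Take $b=d^{\gamma/2}$, and $k$ large in terms of $\gamma$. For $s=O(\log d)$, we obtain
\begin{equation}\label{fisher}
\pi\big(|\nabla\sqrt{f_s}|^2\big)\le K\big(d^\gamma\cE(\sqrt{f_s})+1\big).
\end{equation}

The entropy $H(s)=\pi(f_s\log f_s)$ satisfies $-H'(s)=\cE(f_s,\log f_s)\ge\cE(\sqrt{f_s})$. So some $s'\in[s,s+1]$ has $\cE(\sqrt{f_{s'}})\le H(s)$. Combining \eqref{hwi}, \eqref{small} and \eqref{fisher} at time $s'$, we get
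\[
H(s+1)\le H(s')\le Kd^{-\gamma/2}\big(1+H(s)\big).
\]
Also $H(t_1)\le d$ for large $d$, by \eqref{hwi} and the derivative bound with $k=1$. After $\lceil4/\gamma\rceil$ iterations the entropy is $o(1)$, and Pinsker's inequality concludes the proof.
\end{proof}

\section{Behavior of the barycenter}\label{sec:bary}

In this section $\pi$ is the prior. Put
\[
\sigma^2=\Var_\pi(\bar x),\qquad\tau=2A^2\sigma^2 .
\]
By \eqref{dirichlet}, $\cE(\bar x)\le1/(2A^2)$, and therefore $\tau\le\trel$.

\subsection{A logarithmic gain}
A small upward shift of an equilibrium configuration fades no faster than exponentially on the time scale $\tau$. It stays visible until it reaches the size of the fluctuations of the barycenter. This produces a logarithmic factor in the mixing time.

\begin{lemma}\label{lower}
If $w\ge1$, then
\[
\tau\ge\frac w{72\Lambda},\qquad\tmix\ge\frac\tau8\log\frac d{K_\Lambda w^2\tmix}.
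\]
\end{lemma}

\begin{proof}
Let $V(x)=A^2\sum_{i<j}c_{ij}(x_i-x_j)^2$ and $\psi(y)=y(1-y)$, and put
\[
\Xi=\sum_i\big(\psi(x_i)\partial_iV-\psi'(x_i)\big).
\]
Integration by parts gives $\pi(f\Xi)=\pi(\sum_i\psi(x_i)\partial_if)$. Each $x_i$ has a symmetric unimodal law, so $\Cov_\pi(\bar x,\Xi)\ge\frac16$. Taking $f=\Xi$, integrating by parts again and using $|\psi'|\le1$, we find
\[
\pi(\Xi^2)=\pi\Big(2V\big(\psi(x_1),\dots,\psi(x_d)\big)+\sum_i\psi'(x_i)^2\Big)\le\pi(2V)+d\le2d .
\]
The last step is the divergence theorem for the field $(x-\frac12\one)e^{-V}$. By Cauchy--Schwarz, $\sigma^2\ge1/(72d)$. Since $2A^2\ge dw/\Lambda$, the first claim follows.

Now let $t=\tmix$, $F(x)=\E_x\bar X(t)$ and $\mathcal J=\pi(\sum_j\partial_jF)$. By \eqref{stat} and \eqref{grad}, we have $0\le\partial_jF\le c_j$, so $\mathcal J\le1$. Lemma \ref{single}(2) gives $\cE(\bar x,F)\le\mathcal J/(2A^2)$. On the other hand, the spectral theorem and Jensen's inequality give
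\[
\cE(\bar x,F)\ge\frac{\Cov_\pi(\bar x,F)}{\trel}\ge\frac{\sigma^2e^{-t/\tau}}{\trel}.
\]
Using $\trel\le2t$, we conclude that
\begin{equation}\label{response}
\mathcal J\ge\frac\tau{2t}e^{-t/\tau}\ge\frac12e^{-2t/\tau}.
\end{equation}

To pass to a finite shift, let $x^r=x+r(\one-x)$. The coupled chains from $x$ and $x^r$ stay within $r$ in the supremum norm. By Lemma \ref{single}(4), their derivatives at each update satisfy $\theta-\theta^r\le(e^{2wr}-1)(1-\theta)$. Along any path of the backward walk, telescoping then gives
\[
\prod_n\theta_n-\prod_n\theta_n^r\le(e^{2wr}-1)\sum_n(1-\theta_n)\prod_{k<n}\theta_k\le e^{2wr}-1 .
\]
It follows that
\[
\frac d{dr}F(x^r)\ge\sum_j(1-x_j)\partial_jF(x)-(e^{2wr}-1).
\]
By the symmetry $x\mapsto\one-x$, the sum has mean $\mathcal J/2$ under $\pi$. For $r\le\mathcal J/(16w)$, the error term is at most $\mathcal J/4$. Integrating in $r$ and using that $F$ is increasing, we get
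\[
F(\one)-\frac12\ge\frac{\mathcal J^2}{64w}.
\]
By \eqref{mart}, $\Var_\one\bar X(t)\le t\sum_ic_i^2\le\Lambda t/d$. Also $\sigma^2=\tau/(2A^2)\le2\Lambda t/d$. Since $D(t)\le\frac14$, inequality \eqref{overlap} gives $F(\one)-\frac12\le K_\Lambda\sqrt{t/d}$. With \eqref{response}, this yields $e^{-4t/\tau}\le K_\Lambda w\sqrt{t/d}$, which is the second claim.
\end{proof}

\subsection{Anticoncentration and concentration}
We first compare the width of the cube with the oscillation of the free field.

\begin{lemma}\label{spread}
If $A>A_c$, then $\sigma^2\ge\frac1{12}(1-A_c/A)^2$. If $\thit=o(\tcov)$ and $A/A_c\to\alpha\in(0,1]$, then $\sigma\to0$.
\end{lemma}

\begin{proof}
Write $x=\bar x\one+\xi$ and $\osc\xi=\max_i\xi_i-\min_i\xi_i$. Let $\mathsf Q$ be the law of $\eta/(\sqrt2A)$, under which $\osc\xi$ has mean $A_c/A$. The law of $(\bar x,\xi)$ under $\pi$ is the product of Lebesgue measure and $\mathsf Q$, restricted to
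\begin{equation}\label{fit}
-\min_i\xi_i\le\bar x\le1-\max_i\xi_i,
\end{equation}
and divided by $\mathsf Q((1-\osc\xi)_+)\ge1-A_c/A$. So for $A>A_c$, the density of $\bar x$ is at most $(1-A_c/A)^{-1}$. This gives the first claim.

In the second case, $\max_i\Var_{\mathsf Q}\xi_i\le\thit/A^2\to0$ by \eqref{cover}. Under $\pi$, the law of $\xi$ is $\mathsf Q$ reweighted by the even log-concave function $(1-\osc\xi)_+$. By Brascamp--Lieb, the variances of $\max_i\xi_i$ and $\min_i\xi_i$ tend to zero under both $\mathsf Q$ and $\pi$.

The function $\Phi(r)=\mathsf Q(\osc\xi\le r)$ is log-concave. It tends to $0$ for $r<1$, and to $1$ at $r=1+1/\alpha$. Hence $\Phi(r)/\Phi(r')\to0$ whenever $0<r<r'<1$, and
\[
\pi(\osc\xi\le r)\le\frac{\Phi(r)}{(1-r')\Phi(r')}\to0 .
\]
Thus $\osc\xi\to1$ in probability under $\pi$. By symmetry and concentration, both ends of the interval \eqref{fit} converge to $\frac12$.
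\end{proof}

On transitive networks, the pinning can be made quantitative.

\begin{lemma}\label{transitive}
If $C$ is transitive, then $\trel\le K(1+\tau)$, and for every $\lambda>0$,
\[
\tau\le\frac2\lambda\exp\Big(\frac{A^2}{4\G(\lambda)}\Big).
\]
\end{lemma}

\begin{proof}
Here $w_i=w=2A^2/d$. The densities \eqref{post} are log-supermodular, so they satisfy the FKG inequality. The covariance matrix of $\pi$ therefore has non-negative entries. By transitivity its row sums all equal $d\sigma^2$, and so does its operator norm. Thus $\chi=\tau$ in Lemma \ref{relax}, which gives the first claim.

Let $X\sim\pi$ and $Y=X+(\lambda w)^{-1/2}Z$, with $Z$ an independent standard Gaussian vector. Given $Y$, the law of $X$ is a Gaussian law restricted to the cube. Before restriction, its covariance is
\[
\Gamma=w^{-1}\big((1+\lambda)I-q\big)^{-1},\qquad\text{with }\Gamma_{jj}\ge\frac{\G(\lambda)}{2A^2}.
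\]
Let $\Sigma=\Cov(X\mid Y)$. By Pr\'ekopa's theorem, the conditional law of $X_j$ is a Gaussian law of variance $\Gamma_{jj}$ reweighted by a log-concave function on $[0,1]$. So Lemma \ref{single}(5) gives
\[
\Sigma_{jj}\le(1-\kappa)\Gamma_{jj},\qquad\kappa:=\frac12\exp\Big(-\frac{A^2}{4\G(\lambda)}\Big).
\]

This gain extends to the whole column. Given $Y$ and the other coordinates, the mean of $X_i$ is a function of $\hat X_i$ with slope at most $1/(1+\lambda)$. By FKG,
\[
0\le\Sigma_{ij}\le\frac1{1+\lambda}\sum_lq_{il}\Sigma_{lj}\qquad\text{for }i\ne j,
\]
while $\Gamma$ satisfies the upper bound with equality. The maximum principle yields $\Sigma_{ij}\le(1-\kappa)\Gamma_{ij}$ for all $i,j$. The rows of $\Gamma$ sum to $1/(\lambda w)$, so $\Sigma\preceq\frac{1-\kappa}{\lambda w}I$.

The density $p$ of $Y$ therefore satisfies
\[
-\nabla^2\log p=\lambda wI-(\lambda w)^2\Sigma\succeq\kappa\lambda wI.
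\]
By Brascamp--Lieb, $\Cov X\preceq\Cov Y\preceq(\kappa\lambda w)^{-1}I$. This says that $\tau\le1/(\kappa\lambda)$.
\end{proof}

\section{Assembling the proofs}\label{sec:proofs}

We start with the bound for general targets.

\begin{proof}[Proof of Theorem \ref{thm:window}]
Suppose that $D_x(t)\le1-\eps$, and let $u\ge K_\eps L$ with $K_\eps\ge40$. Let $g\in C^1$ satisfy $\|\nabla g\|_*\le1$. By \eqref{dirichlet}, $\Var_\pi(P_ug)\le\Var_\pi g\le\trel$. Applying \eqref{overlap} to $P_ug$ and using Lemma \ref{variance}, we get
\[
|P_{t+u}g(x)-\pi(g)|^2\le R_0^2:=K_{\eps,\Lambda}\,e^{192wL/u}\,(t+u+wL+\trel).
\]
By Kantorovich duality, there is a coupling of $X\sim P_{t+u}(x,\cdot)$ and $Y\sim\pi$ with $\E\|X-Y\|\le R_0$.

Apply Lemma \ref{warm} with $\eps/4$ in place of $\eps$, with $R=4R_0/\eps$, and with $h=|P_s1_E-\pi(E)|$ for a Borel set $E$. Since $\|h\|_{L^2(\pi)}\le e^{-s/\trel}$, we obtain
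\[
D_x(t+2u+s)\le\frac{3\eps}4+\exp\Big(1+\frac{K_\eps R_0^2}u-\frac s{\trel}\Big).
\]
Consequently
\begin{equation}\label{master}
t_x(\eps)\le t+2u+K_{\eps,\Lambda}\,e^{192wL/u}\,\frac{t+u+wL+\trel}u\,\trel .
\end{equation}
The choices $t=t_x(1-\eps)$ and $u=\sqrt{t\,\trel}+\trel+K_\eps(1+w)L$ give the first statement.

For the second, take $t=\tmix(1-\eps)$ and $u=\delta\tmix$, with $\delta>0$ fixed. By the hypotheses, this $u$ is eventually admissible, and the coefficient of $\trel$ in \eqref{master} stays bounded. Under the product condition, it follows that $\tmix(\eps)-\tmix(1-\eps)\le(2\delta+o(1))\tmix$. As $\delta$ is arbitrary, this is cutoff. The converse is \eqref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusive}]
The lower bound in (1) follows from $\trel\ge2A^2\sigma^2$ and Lemma \ref{spread}. Since $\|x-y\|^2\le2A^2$ on the cube, \eqref{tv} gives $\tmix\le K(A^2+\log d)$. The last term is absorbed because $A^2>A_c^2\gtrsim d$.

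For (2), fix $\delta>0$ and let $u=\delta A^2$, so that $L=o(u)$. Apply Lemma \ref{warm} with $\mu=\delta_x$, $R^2=2A^2$ and $h=|\bar x-\frac12|$. Since $\sigma\to0$ and $\eps$ is arbitrary, $\E_x|\bar X(u)-\frac12|\to0$ uniformly in $x$. Any two coupled chains $X,Y$ lie between the chains $X^-$ and $X^+$ started from $\mathbf0$ and $\one$. Hence
\[
\E\|X(u)-Y(u)\|^2\le2A^2\,\E\big(\bar X^+(u)-\bar X^-(u)\big)=o(u).
\]
By \eqref{tv}, $D(2u)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We begin with (2). By Lemma \ref{bounded}, the hypotheses of Lemma \ref{finish} hold for every $x$ when $t$ is a large enough multiple of $\log d$. So $\tmix=O(\log d)$.

Now take $t=\tmix(1-\eps)$. A site that has not been updated keeps its initial value, which has probability zero under $\pi$. Thus $(1-e^{-t})^d\ge\eps$, and $de^{-t}\le\log(1/\eps)$. Moreover, $W_2(P_t(x,\cdot),\pi)$ is bounded uniformly in $x$, by \eqref{transport} and Lemma \ref{bounded}. Lemma \ref{finish} applies again and gives $\tmix(\eps)\le t+o(\log d)$. As $t\ge\log d-K_\eps$, this is cutoff.

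For (1), assume the product condition. If $\tcov\le d^{6/5}$, then $A^2\le d^{5/4}$ for all large $d$. Indeed, otherwise $A\ge2A_c$ along a subsequence, and Theorem \ref{thm:diffusive} would give $\trel\asymp\tmix$ there. So in both cases $w\le2\Lambda d^{1/4}$ and $L\le2\log d$ eventually.

It suffices to prove cutoff along subsequences on which $w$ is bounded or tends to infinity. The bounded case is (2), so let $w\to\infty$. Either $\tmix\ge w\log d$, or $w^2\tmix\le d^{4/5}$ for large $d$. In the second case Lemma \ref{lower} gives $\tmix\gtrsim_\Lambda w\log d$. Therefore $wL=O(\tmix)$ and $L=o(\tmix)$, and Theorem \ref{thm:window} gives cutoff. The converse is again \eqref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
We first show that cutoff holds whenever
\begin{equation}\label{sub}
A^2\le(4-\eps)\,\G(0)\log d .
\end{equation}
By Theorem \ref{thm:criterion}(2), we may assume that $w\to\infty$. Since $\G(0)\sim\G(\lambda)\le d/\lambda$, we have $A^2\le d^{1+o(1)}$ and $w=d^{o(1)}$. Lemmas \ref{lower} and \ref{transitive} give
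\[
\trel\asymp\tau\le d^{1-\eps/4+o(1)}.
\]
Either $\tmix\ge\tau\log d$, or $w^2\tmix\le d^{1-\eps/5}$ for large $d$. In the second case Lemma \ref{lower} gives $\tmix\gtrsim_\eps\tau\log d$. So the product condition holds, and Theorem \ref{thm:criterion}(1) gives cutoff.

In the other direction, Theorem \ref{thm:diffusive}(1) and \eqref{necessary} rule out cutoff along any sequence with $\liminf A/A_c>1$. This must be compatible with \eqref{sub} for every $\eps$ and along every subsequence. Hence $A_c^2\ge(4-o(1))\G(0)\log d$.

By transitivity $\Var\eta_i=\G(0)$, so the usual bound on the maximum of $d$ Gaussian variables gives $A_c^2\le4\G(0)\log d$. Finally,
\[
\thit\le\max_{i,j}\Var(\eta_i-\eta_j)\le4\G(0)=o(A_c^2).
\]
By \eqref{cover}, $4\tcov\sim A_c^2\sim4\G(0)\log d$, and both statements follow.
\end{proof}

\begin{remark}\label{discrete}
Let $\bar P=d^{-1}\sum_i\Pi_i$ be the discrete sampler, and let $\bar D(k)$ be its worst-case distance to $\pi$ after $k$ steps. If $N$ is Poisson with mean $dt$, then
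\[
D(t)\le\bar D(k)+\PP(N<k),\qquad\PP(N\le k)\,\bar D(k+n)\le D(t)+Ke^{-n/(d\trel)}.
\]
The first inequality is immediate. For the second we argue as in \cite{BHP}. Let $h=1_E-\pi(E)$ and $h^*=\sup_{j\ge n}|\bar P^jh|$. The Markov operator $\bar P$ is self-adjoint and positive semidefinite, so Stein's maximal inequality \cite{St} gives $\|h^*\|_2\le K\|\bar P^nh\|_2\le Ke^{-n/(d\trel)}$. Moreover $|\bar P^{k+n}h|\le\bar P^jh^*$ for $j\le k$, and we average this over $j=N$.

Together with \eqref{necessary} and its discrete analogue, these bounds show that the discrete mixing time is of order $d\,\tmix$. They also show that the discrete chain has cutoff if and only if the continuous one does.
\end{remark}

\section{Open problems and future directions}\label{sec:open}

\subsection{The subcritical phase on other networks}
Theorem \ref{thm:diffusive} locates the end of the diffusive regime whenever $\thit=o(\tcov)$, but we prove cutoff throughout the subcritical phase only under \eqref{transient}. The two-dimensional torus is the first case left out. There, Theorem \ref{thm:criterion} and Lemmas \ref{lower} and \ref{transitive} reduce the problem to a static estimate: it would suffice to show that $\sigma$ is polynomially small in $d$ when $A\le(1-\eps)A_c$.

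\subsection{Location and profile}
Our proofs give neither the asymptotic value of the cutoff time nor the limit profile. They also leave open the critical window $A\sim A_c$, in which the product condition breaks down.

\subsection{Very informative data}
Theorem \ref{thm:window} gives a cutoff criterion for posteriors only when the mixing time is at least of order $wL$ and much larger than $L$. With a very large sample the chain can mix faster than that, and we do not know whether the product condition still characterizes cutoff.

\begin{thebibliography}{99}

\bibitem{AC} J.~M. Altschuler and S.~Chewi. Shifted composition I: Harnack and reverse transport inequalities. arXiv:2311.14520.

\bibitem{ATW} M.~Arnaudon, A.~Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

\bibitem{ALZ} F.~Ascolani, H.~Lavenant and G.~Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

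\bibitem{BDH} S.~Bacallado, P.~Diaconis and S.~Holmes. de Finetti priors using Markov chain Monte Carlo computations. \emph{Stat. Comput.} 25, 2015.

\bibitem{BHP} R.~Basu, J.~Hermon and Y.~Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45, 2017.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

\bibitem{BL} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

\bibitem{BEF} J.~Bricmont, A.~El~Mellouki and J.~Fr\"ohlich. Random surfaces in statistical mechanics: roughening, rounding, wetting, \dots\ \emph{J. Stat. Phys.} 42, 1986.

\bibitem{Br} A.~Bristiel. Mixing profile for Glauber dynamics of the discrete Gaussian free field starting from super-harmonic functions. arXiv:2609.27689.

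\bibitem{CLL} P.~Caputo, C.~Labb\'e and H.~Lacoin. Spectral gap and cutoff phenomenon for the Gibbs sampler of $\nabla\varphi$ interfaces with convex potential. arXiv:2007.10108.

\bibitem{dF} B.~de Finetti. \emph{Probability, Induction and Statistics}. Wiley, 1972.

\bibitem{Di} P.~Diaconis. The cutoff phenomenon in finite Markov chains. \emph{Proc. Natl. Acad. Sci. USA} 93, 1996.

\bibitem{DLP} J.~Ding, J.~R. Lee and Y.~Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175, 2012.

\bibitem{GG} S.~Ganguly and R.~Gheissari. Cutoff for the Glauber dynamics of the lattice free field. arXiv:2108.07791.

\bibitem{Ge} B.~Gerencs\'er. Mixing time of an unaligned Gibbs sampler on the square. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{GO} B.~Gerencs\'er and A.~Ottolini. Rates of convergence for Gibbs sampling in the analysis of almost exchangeable data. arXiv:2010.15539.

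\bibitem{Kl} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, 2023.

\bibitem{KV} Y.~Kook and S.~S. Vempala. Spectral gaps of hit-and-run and coordinate hit-and-run. arXiv:2608.16878.

\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, second edition. American Mathematical Society, 2017.

\bibitem{Liu} Y.~Liu. The Poincar\'e inequality and quadratic transportation-variance inequalities. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{LS} E.~Lubetzky and A.~Sly. Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45, 2017.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{PS} F.~Pedrotti and J.~Salez. A transport approach to the cutoff phenomenon. arXiv:2509.08560.

\bibitem{Sa} J.~Salez. Cutoff for non-negatively curved diffusion processes. Preprint, 2025.

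\bibitem{St} E.~M. Stein. On the maximal ergodic theorem. \emph{Proc. Natl. Acad. Sci. USA} 47, 1961.

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Zh} A.~Zhai. Exponential concentration of cover times. \emph{Electron. J. Probab.} 23, 2018.

\end{thebibliography}

\end{document}
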